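\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Depth and the Toomer invariant]{On the depth of loop space homology
and the Toomer invariant of spaces of finite category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth of the loop space homology of a simply-connected space is bounded
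by the Lusternik--Schnirelmann category. For a finite complex it is bounded
even by the Toomer invariant. We show that the second bound does not extend
to spaces of finite category. For each $n\geq 2$ we construct a CW complex of
finite type whose Toomer invariant is $2$ and whose depth and category are
both $n$, over every field. More generally, all integers $e$, $d$ and $c$
with $2\leq e\leq c$ and $1\leq d\leq c$ occur as the Toomer invariant, the
depth and the category of one space. The spaces are built by iterating
fibrations whose fibres are suspensions.
\end{abstract}

\maketitle

\section{Introduction}

Invariants which count the stages needed to assemble a space are a main
source of information on its loop space homology. The basic result is the
depth theorem, proved in characteristic zero by F\'elix, Halperin, Jacobsson,
L\"ofwall and Thomas \cite{FHJLT} and in positive characteristic by F\'elix,
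Halperin, Lemaire and Thomas \cite{FHLT}. It asserts that
$$
\depth H_*(\Omega X;\K)\leq \cat X
$$
for a simply-connected space $X$ of finite type and a field $\K$. Much of the
structure theory of homotopy Lie algebras rests on this inequality; see
\cite{FHT}.

The category is hard to compute, and one often replaces it by the Toomer
invariant $e_\K(X)$, which is the index of the last non-zero column in the
$E^\infty$-term of the Milnor--Moore spectral sequence \cite{T}. One has
$e_\K(X)\leq\cat X$. Lemaire and Sigrist \cite{LS} showed that the inequality
can be strict for rational spaces, and F\'elix, Halperin and Thomas
\cite{FHT83} found a rational space of infinite category with Toomer
invariant $2$.

This raises the question whether the depth theorem remains true with
$e_\K(X)$ on the right-hand side. Bisiaux \cite{B} proved that it does if the
evaluation map of $X$, introduced in \cite{FHT88}, is non-zero. His theorem
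covers all finite complexes. The depth theorem, however, has content for every
space of finite category, and we know of no earlier answer in that generality.
The purpose of this article is to show that the answer is negative.

We now outline the results.

Our main theorem (Theorem \ref{thm:main}) says that, as soon as the Toomer
invariant is at least $2$, it places no restriction on the depth. The Toomer
invariant and the depth can be prescribed independently below a given finite
category, and one space serves for all fields. In particular the depth of a
space of finite category is not bounded by any function of its Toomer
invariant; see Corollary \ref{cor:main}.

The proof relies on one construction. Given $Y$, we map it to the cofibre $Q$
of the evaluation $\Sigma\Omega Y\to Y$ and pull back the collapse
$Q\vee S^3\to Q$. The loop space homology of the resulting space cannot be
distinguished from that of a product of $Y$ with a suspension, so that the
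depth grows by one (Proposition \ref{prop:loop}). On the other hand, all the
new homology comes from a space of category at most two
(Proposition \ref{prop:split}).

The smallest example is the total space $M$ of a fibration over
$S^3\times S^3$. Its homology is torsion-free and its Betti numbers are
bounded (Proposition \ref{prop:small}). The table lists the total degrees of a
basis for the $E^2$-term of its Milnor--Moore spectral sequence.
$$
\begin{array}{c|c|c|c}
\text{column }0&\text{column }1&\text{column }2&\text{column }3\\ \hline
0&3,\ 3,\ 3&6,\ 6,\ 6& \\
 &8&11,\ 11&9\\
 &13&16,\ 16&14\\
 &\vdots&\vdots&\vdots
\end{array}
$$
Every class in column $3$ cancels against the class in column $1$ on the same
line. Thus column $3$ is invisible in homology, although the depth and the
category of $M$ are $3$.

Precise statements are collected in Section 2, and Sections 3 to 6 contain the
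proofs.

\section{Results}

We begin with conventions. Spaces are based and have the homotopy type of CW
complexes. A space is of {\it finite type} if it is simply-connected and its
integral homology is finitely generated in each degree. The category is
normalized so that a point has category $0$. Thus a suspension has category at
most $1$, and $\cat (X\vee Y)=\max\{\cat X,\cat Y\}$ for connected spaces; see
\cite{CLOT}.

A graded algebra $A$ over a field $\K$ is {\it connected} if $A_0=\K$ and
$A_i=0$ for $i<0$. All algebras below are connected and of finite dimension in
each degree. The {\it depth} of $A$ is
$$
\depth A:=\inf\{i \mid \Ext^i_A(\K,A)\neq 0\}.
$$
We write $T(V)$ for the tensor algebra on a graded vector space $V$.

Call a map {\it $\Sigma$-split} if its suspension has a right homotopy
inverse.

\begin{defn}
Let $X$ be a connected space. The {\it Toomer invariant} $e_\K(X)$ is the
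least integer $m$ for which there is a map $u:Y\to X$, with $Y$ connected and
$\cat Y\leq m$, that is surjective on $H_*(\ ;\K)$. We denote by $\sigma(X)$
the least $m$ for which there is a $\Sigma$-split map $u:Y\to X$ with $Y$
connected and $\cat Y\leq m$.
\end{defn}

The $m$th Ganea space of $X$ has category at most $m$, and every map to $X$
from a space of category at most $m$ lifts to it. Hence $e_\K$ is the usual
Toomer invariant, and $\sigma$ is the $\sigma^1$-category of Vandembroucq
\cite{V}. It is immediate that
$$
e_\K(X)\leq\sigma(X)\leq\cat X .
$$

We will use the depth theorem in the following form.

\begin{thm}\cite{FHJLT}\cite{FHLT}\cite[\S 35]{FHT}\label{thm:depth}
If $X$ is a space of finite type, then
$\depth H_*(\Omega X;\K)\leq\cat X$.
\end{thm}

\begin{ques}\label{ques}
Does the inequality $\depth H_*(\Omega X;\K)\leq e_\K(X)$ hold for every space
$X$ of finite type and of finite category?
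\end{ques}

Our main theorem answers the question.

\begin{thm}\label{thm:main}
Let $e$, $d$ and $c$ be integers with $2\leq e\leq c$ and $1\leq d\leq c$.
Then there exists a space $X$ of finite type such that, for every field $\K$,
$$
e_\K(X)=\sigma(X)=e,\qquad \depth H_*(\Omega X;\K)=d
\qquad\text{and}\qquad \cat X=c .
$$
\end{thm}

The conditions $e\leq c$ and $d\leq c$ are necessary, the latter by
Theorem \ref{thm:depth}. Taking $e=2$ and $d=c$, we have

\begin{cor}\label{cor:main}
For every $n\geq 2$ there is a space $X$ of finite type with $e_\K(X)=2$ and
$\depth H_*(\Omega X;\K)=\cat X=n$ for every field $\K$. In particular, the
answer to Question \ref{ques} is negative in every characteristic.
\end{cor}

We next describe the construction. For a map $g:Y\to Q$, let $p:F_g\to Y$ be
the homotopy fibre of $g$, and let $x_0$ be the base point of $S^3$.

\begin{defn}\label{defn:E}
The space $E(g)$ is the double mapping cylinder of
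$$
\xymatrix@C30pt{
Y & F_g \ar[l]_{p} \ar[r]^(0.4){(1,\,x_0)} & F_g\times S^3 .}
$$
We write $s:Y\to E(g)$ for the inclusion and $\pi:E(g)\to Y$ for the
retraction induced by $p$.
\end{defn}

If $Q$ is a point, then $E(g)\simeq Y\times S^3$. The first proposition shows
that $E(g)$ behaves like a product under a much weaker assumption.

\begin{prop}\label{prop:loop}
Let $g:Y\to Q$ be a map between spaces of finite type.

\noindent
{\em (i)} The space $E(g)$ is of finite type, and $\cat E(g)\leq\cat Y+1$.

\noindent
{\em (ii)} If $\Omega g$ is null-homotopic, then there is an isomorphism of
algebras
$$
H_*(\Omega E(g);\K)\cong H_*(\Omega Y;\K)\otimes T(V),
\qquad V_i=H_{i-2}(\Omega Q;\K).
$$
\end{prop}

Note that $V$ is never zero. The second proposition shows that the homology of
$E(g)$ can be very different from that of a product.

\begin{prop}\label{prop:split}
Let $\alpha:G\to Y$ be a map between spaces of finite type, where $G$ is a
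suspension. Let $g:Y\to Q$ be the inclusion into the mapping cone of $\alpha$.
Then
$$
\sigma(E(g))\leq\max\{\sigma(Y),2\}.
$$
\end{prop}

Both propositions apply when $\alpha$ is the evaluation
$\Sigma\Omega Y\to Y$, and this is what makes an iteration possible. With a
more economical choice of $\alpha$ we obtain the following explicit space.

\begin{prop}\label{prop:small}
Let $g:S^3\times S^3\to S^6$ be the map which collapses $S^3\vee S^3$, and put
$M=E(g)$. Then, for every field $\K$,
$$
e_\K(M)=\sigma(M)=2\qquad\text{and}\qquad
\depth H_*(\Omega M;\K)=\cat M=3 .
$$
Moreover, the integral homology of $M$ is given by
$$
H_n(M;\Z)\cong
\left\{
\begin{array}{ll}
\Z & \text{if } n=0,\\
\Z^3 & \text{if } n=3 \text{ or } n=6,\\
\Z^2 & \text{if } n=5j+6 \text{ with } j\geq 1,\\
0 & \text{otherwise.}
\end{array}
\right.
$$
\end{prop}

The remaining sections are arranged as follows. Section 3 prepares two
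lemmas on depth and two on category and the Toomer invariant. Propositions
\ref{prop:loop} and \ref{prop:split} are proved in Section 4, and Theorem
\ref{thm:main} in Section 5. In Section 6 we prove Proposition
\ref{prop:small} and compute a spectral sequence. A covering argument needed
in Section 4 is given in the Appendix.

Two comments on the scope of the results are in order.

\begin{rem}
By the theorem of Bisiaux \cite{B}, a space in Theorem \ref{thm:main} with
$d>e$ has zero evaluation map and cannot be a finite complex. Proposition
\ref{prop:small} shows that the finiteness of the complex cannot be weakened
to the boundedness of its Betti numbers. We do not use the theorem of Bisiaux
in any proof.
\end{rem}

\begin{rem}
A $\Sigma$-split map is surjective in every generalized homology theory. Hence
the spaces in Corollary \ref{cor:main} also rule out a bound on the depth by
the analogue of the Toomer invariant in any such theory. We do not consider
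spaces with Toomer invariant $1$.
\end{rem}

\section{Preliminaries on depth and category}

The results of this section are well known. We include the short proofs.

\begin{lem}\label{lem:tensor}
For algebras $A$ and $B$, one has $\depth (A\otimes B)=\depth A+\depth B$.
\end{lem}

\begin{proof}
Let $A^\vee$ be the graded dual of $A$, which is a right $A$-module. Since
$A\cong A^{\vee\vee}$, we have $\Hom_A(P,A)\cong (A^\vee\otimes_AP)^\vee$ for
every graded left $A$-module $P$. Therefore
$$
\Ext^i_A(\K,A)\cong\Tor_i^A(A^\vee,\K)^\vee .
$$
Because $A$ and $B$ are connected and of finite dimension in each degree, we
have $(A\otimes B)^\vee\cong A^\vee\otimes B^\vee$. The K\"unneth formula for
$\Tor$ now gives the result.
\end{proof}

Let $A\sqcup B$ denote the coproduct of graded algebras.

\begin{lem}\label{lem:free}
Let $B=A\sqcup T(x)$, where $x$ has positive degree and $A=\K$ is allowed.
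Then $\depth B=1$. In particular, $\depth T(V)=1$ if $V\neq 0$.
\end{lem}

\begin{proof}
Left multiplication by $x$ is injective on $B$, so that $\Ext^0_B(\K,B)=0$.
Put $N=B\oplus\K w$ with $\deg w=-\deg x$. Extend the actions of $A$ and $T(x)$
on $B$ to $N$ by setting $aw=0$ for $a\in A$ of positive degree and $xw=1$.
These actions make $N$ a $B$-module, and we obtain an extension
$$
0\to B\to N\to\K w\to 0 .
$$
A splitting would give an element $b\in B$ with $x(w-b)=0$, that is, $xb=1$.
This is impossible, and hence $\Ext^1_B(\K,B)\neq 0$. For the last assertion,
choose a homogeneous basis of $V$ and let $x$ be one of its elements.
\end{proof}

We recall that, for simply-connected spaces $Y$ and $Z$, the inclusions induce
an isomorphism of algebras
\begin{equation}\label{eq:wedge}
H_*(\Omega Y;\K)\sqcup H_*(\Omega Z;\K)\cong H_*(\Omega(Y\vee Z);\K);
\end{equation}
see \cite{L}. We also recall the Bott--Samelson theorem \cite{BS}: if $B$ is a
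connected space, then
$H_*(\Omega\Sigma B;\K)\cong T(\widetilde{H}_*(B;\K))$.

The next lemma is a form of the mapping theorem; see \cite{FL}.

\begin{lem}\label{lem:mapping}
Let $j:X'\to X$ be a map of connected spaces. If the map $F_j\to X'$ from the
homotopy fibre is null-homotopic, then $\cat X'\leq\cat X$.
\end{lem}

\begin{proof}
We may assume that $j$ is a fibration. If an open subset $U$ of $X$ is
contractible in $X$, then the homotopy lifting property deforms $j^{-1}(U)$
into the fibre over the base point. Hence $j^{-1}(U)$ is contractible in $X'$.
\end{proof}

\begin{lem}\label{lem:retract}
If the product $(S^3)^m$ is a homotopy retract of $X$, then $e_\K(X)\geq m$.
\end{lem}

\begin{proof}
By assumption, $H^*(X;\K)$ contains a non-zero product of $m$ classes of
positive degree. If $u:Y\to X$ is surjective in homology, then it is injective
in cohomology, so that $H^*(Y;\K)$ contains such a product as well. It follows
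that $\cat Y\geq m$.
\end{proof}

\section{Proofs of Propositions \ref{prop:loop} and \ref{prop:split}}

We use the second cube theorem of Mather \cite{M} in the following form. If a
homotopy pushout square of spaces over $Q$ is pulled back along a map to $Q$
by means of homotopy pullbacks, then the resulting square is again a homotopy
pushout.

The space $Q\vee S^3$ is the homotopy pushout of $Q\leftarrow *\to S^3$. We
regard it as a space over $Q$ via the collapse $r:Q\vee S^3\to Q$. The homotopy
pullbacks of $Q$, $*$ and $S^3$ along $g:Y\to Q$ are $Y$, $F_g$ and
$F_g\times S^3$, respectively. The cube theorem therefore gives a homotopy
pullback square
\begin{equation}\label{eq:pullback}
\vcenter{\xymatrix@C30pt@R20pt{
E(g)\ar[r]\ar[d]_{\pi} & Q\vee S^3\ar[d]^{r}\\
Y\ar[r]_{g} & Q ,}}
\end{equation}
in which the section $s$ is induced by the inclusion $Q\to Q\vee S^3$. We
record three consequences of this description and of Definition \ref{defn:E}.

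\medskip
\noindent
(a) A map $j:Y'\to Y$ induces a map $E(gj)\to E(g)$ which commutes with the
projections and with the sections. It exhibits $E(gj)$ as the homotopy pullback
of $\pi$ along $j$.

\smallskip
\noindent
(b) The cofibre of $s:Y\to E(g)$ is $(F_g)_+\wedge S^3$, naturally with respect
to the maps in (a). Here the subscript $+$ denotes a disjoint base point.

\smallskip
\noindent
(c) The homotopy fibre of $\pi$ is
$$
\Phi:=(\Omega Q)_+\wedge S^3=\Sigma\bigl((\Omega Q)_+\wedge S^2\bigr).
$$
This follows by applying (a) and (b) to the inclusion of the base point.

\medskip
\noindent
{\it Proof of Proposition \ref{prop:loop}.}
(i) The spaces $Y$ and $\Phi$ are of finite type. Hence so is $E(g)$, by the
homotopy exact sequence and the Serre spectral sequence of $\pi$.

To estimate the category, we replace $Y$ and $F_g$ by CW complexes and $p$ by a
cellular map, so that $E(g)$ is a CW complex. It is covered by the open sets
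$$
O_0=E(g)\setminus\bigl(F_g\times\{-x_0\}\bigr)\qquad\text{and}\qquad
O_1=F_g\times\bigl(S^3\setminus\{x_0\}\bigr).
$$
Contract $S^3\setminus\{-x_0\}$ to $x_0$, keeping $x_0$ fixed, and then slide
along the cylinder. This shows that the inclusion of $O_0$ is homotopic to the
restriction of $s\pi$. The same holds for $O_1$, since the inclusion
$S^3\setminus\{x_0\}\to S^3$ is homotopic to the constant map at $x_0$.
Lemma \ref{lem:cover} in the Appendix yields $\cat E(g)\leq\cat Y+1$.

(ii) Let $i:\Phi\to E(g)$ be the inclusion of the fibre. Since $\pi$ has the
section $s$, the product of $\Omega s$ and $\Omega i$ is a homotopy equivalence
$\Omega Y\times\Omega\Phi\to\Omega E(g)$. Thus the linear map
$$
\theta:H_*(\Omega Y;\K)\otimes H_*(\Omega\Phi;\K)\to H_*(\Omega E(g);\K),
\qquad \theta(a\otimes b)=(\Omega s)_*(a)\cdot(\Omega i)_*(b),
$$
is bijective. By the Bott--Samelson theorem, $H_*(\Omega\Phi;\K)\cong T(V)$. It
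remains to show that the images of $(\Omega s)_*$ and $(\Omega i)_*$ commute in
the graded sense, for then $\theta$ is a morphism of algebras.

Let $\e:\Sigma\Omega Y\to Y$ be the evaluation. The composite $g\e$ is adjoint
to $\Omega g$, and hence it is null-homotopic as a based map. In view of
\eqref{eq:pullback}, a based null-homotopy gives an equivalence
$E(g\e)\simeq\Sigma\Omega Y\times\Phi$ which respects the projection, the
section and the fibre over the base point. By (a), we obtain a map
$$
\mu:\Sigma\Omega Y\times\Phi\to E(g)
$$
whose restrictions to the two factors are homotopic to $s\e$ and $i$. The
algebra $H_*(\Omega(\Sigma\Omega Y\times\Phi);\K)$ is the tensor product of the
loop space homology algebras of the factors, and $(\Omega\mu)_*$ is a morphism
of algebras. Therefore the images of $(\Omega s)_*(\Omega\e)_*$ and
$(\Omega i)_*$ commute. The map $\Omega\e$ has a right inverse, namely the unit
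$\Omega Y\to\Omega\Sigma\Omega Y$, so that $(\Omega\e)_*$ is surjective. This
completes the proof.
\hfill\qed

\medskip
The key to Proposition \ref{prop:split} is the following lemma. It goes back to
Ganea's description of the fibre of the map onto a cofibre \cite{G}.

\begin{lem}\label{lem:ganea}
Let $\alpha:G\to Y$ and $g:Y\to Q$ be as in Proposition \ref{prop:split}. Then
the natural map $\beta:F_{g\alpha}\to F_g$ is $\Sigma$-split. Moreover,
$\widetilde{H}_*(F_g;\Z)$ is isomorphic to the kernel of the map
$H_*(G\times\Omega Q;\Z)\to H_*(\Omega Q;\Z)$ induced by the projection.
\end{lem}

\begin{proof}
The space $Q$ is the homotopy pushout of $Y\leftarrow G\to CG$. We pull this
square back along $*\to Q$. The cone $CG$ gives an equivalence
$F_{g\alpha}\simeq G\times\Omega Q$, and the cube theorem yields a homotopy
pushout square
$$
\xymatrix@C30pt@R20pt{
G\times\Omega Q\ar[r]^(0.55){pr}\ar[d]_{\beta} & \Omega Q\ar[d]\\
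F_g\ar[r] & {*}\,.}
$$
All its spaces are connected, since $Q$ is simply-connected. By the
Mayer--Vietoris sequence, the map
$$
(\beta_*,pr_*):\widetilde{H}_*(G\times\Omega Q;\Z)\to
\widetilde{H}_*(F_g;\Z)\oplus\widetilde{H}_*(\Omega Q;\Z)
$$
is an isomorphism. This proves the second assertion. It also shows that the
pinch map followed by $\Sigma\beta\vee\Sigma pr$ is a homology isomorphism
$$
\Sigma(G\times\Omega Q)\to\Sigma F_g\vee\Sigma\Omega Q
$$
between simply-connected spaces, and hence a homotopy equivalence. The
restriction of its inverse to $\Sigma F_g$ is a right homotopy inverse of
$\Sigma\beta$.
\end{proof}

\noindent
{\it Proof of Proposition \ref{prop:split}.}
Put $C=(F_g)_+\wedge S^3$ and $C'=(F_{g\alpha})_+\wedge S^3$. By (a) and (b), we
have a map of cofibre sequences
$$
\xymatrix@C30pt@R20pt{
G\ar[r]^(0.4){s'}\ar[d]_{\alpha} & E(g\alpha)\ar[r]^(0.55){q'}\ar[d]_{\mu}
 & C'\ar[d]^{\beta_+\wedge 1}\\
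Y\ar[r]_(0.4){s} & E(g)\ar[r]_(0.55){q} & C .}
$$
For a based space $A$ there is a natural equivalence
$A_+\wedge S^3\simeq S^3\vee\Sigma^3A$. Hence $\beta_+\wedge 1$ has a right
homotopy inverse by Lemma \ref{lem:ganea}. Since $s'$ has a retraction, the
upper sequence splits after one suspension, so that $\Sigma q'$ also has a
right homotopy inverse. Composing these inverses, we obtain a map
$$
\kappa:\Sigma C\to\Sigma E(g\alpha)\qquad\text{with}\qquad
\Sigma q\circ\Sigma\mu\circ\kappa\simeq 1_{\Sigma C}.
$$

We may assume that $\sigma(Y)$ is finite. Choose a map $u:Y'\to Y$ with $Y'$
connected and $\cat Y'\leq\sigma(Y)$, together with a right homotopy inverse
$\nu$ of $\Sigma u$. Consider the map
$$
v=(su,\mu):Y'\vee E(g\alpha)\to E(g).
$$
The composite
$\Sigma v\circ(\nu\vee\kappa):\Sigma Y\vee\Sigma C\to\Sigma E(g)$ restricts to
$\Sigma s$ on the first summand and to a right inverse of $\Sigma q$ on the
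second. Because $s$ has a retraction, the homology sequence of the lower row
is short exact. It follows that this composite is a homology isomorphism, and
hence a homotopy equivalence. Thus $v$ is $\Sigma$-split.

Finally, Proposition \ref{prop:loop} (i) gives
$\cat E(g\alpha)\leq\cat G+1\leq 2$. Therefore the source of $v$ has category at
most $\max\{\sigma(Y),2\}$.
\hfill\qed

\section{Proof of Theorem \ref{thm:main}}

Put $a=c-d+1$, so that $1\leq a\leq c$. We construct spaces $X_i$ and $Y_i$ of
finite type for $1\leq i\leq c$, starting from the point $Y_0$. Suppose that
$Y_{i-1}$ has been constructed, and define a map $g_i:Y_{i-1}\to Q_i$ as
follows.

\medskip
\noindent
(1) If $i\leq e$, then $Q_i$ is a point.

\smallskip
\noindent
(2) If $i>e$, then $Q_i$ is the mapping cone of the evaluation
$\e:\Sigma\Omega Y_{i-1}\to Y_{i-1}$, and $g_i$ is the inclusion.

\medskip
\noindent
In both cases $Q_i$ is of finite type and $g_i\e$ is null-homotopic. By
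adjunction, $\Omega g_i$ is null-homotopic. We set
$$
X_i=E(g_i)\qquad\text{and}\qquad
Y_i=\left\{
\begin{array}{ll}
X_i & \text{if } i\neq a,\\
X_a\vee S^3 & \text{if } i=a.
\end{array}
\right.
$$
Proposition \ref{prop:loop} (i) shows that these spaces are of finite type and,
by induction, that
\begin{equation}\label{eq:upper}
\cat Y_i\leq i .
\end{equation}
The required space is $X=Y_c$; it does not depend on the field. We write $V(i)$
for the non-zero vector space $H_{*-2}(\Omega Q_i;\K)$.

\begin{lem}\label{lem:e}
One has $e_\K(X)=\sigma(X)=e$.
\end{lem}

\begin{proof}
By \eqref{eq:upper}, we have $\sigma(Y_e)\leq e$. Suppose that $i>e$ and
$\sigma(Y_{i-1})\leq e$. Since $e\geq 2$, Proposition \ref{prop:split} gives
$\sigma(X_i)\leq e$. The wedge of a $\Sigma$-split map with the identity of
$S^3$ is $\Sigma$-split, and hence $\sigma(Y_i)\leq e$. By induction,
$\sigma(X)\leq e$.

For $i\leq e$ we have $X_i\simeq Y_{i-1}\times S^3$, and $X_i$ is a retract of
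$Y_i$. Thus $(S^3)^e$ is a homotopy retract of $Y_e$. Each $Y_{i-1}$ is a
retract of $Y_i$, so that $(S^3)^e$ is a homotopy retract of $X$. Lemma
\ref{lem:retract} yields $e\leq e_\K(X)\leq\sigma(X)\leq e$.
\end{proof}

\begin{lem}\label{lem:d}
One has $\depth H_*(\Omega X;\K)=d$.
\end{lem}

\begin{proof}
By \eqref{eq:wedge} and Proposition \ref{prop:loop} (ii), there is an
isomorphism of algebras
$$
H_*(\Omega X;\K)\cong\bigl(H_*(\Omega X_a;\K)\sqcup T(x)\bigr)\otimes
T(V(a+1))\otimes\cdots\otimes T(V(c)),
$$
where $\deg x=2$. The right-hand side has $c-a+1=d$ tensor factors, and each of
them has depth $1$ by Lemma \ref{lem:free}. Lemma \ref{lem:tensor} gives the
result.
\end{proof}

If $d=c$, then Theorem \ref{thm:depth} and \eqref{eq:upper} already show that
$\cat X=c$. In general we compare $X$ with the space obtained by removing the
extra sphere.

\begin{lem}\label{lem:c}
One has $\cat X\geq c$.
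\end{lem}

\begin{proof}
We define maps $j_i:X'_i\to Y_i$ for $a\leq i\leq c$. Let $X'_a=X_a$, and let
$j_a$ be the inclusion into $X_a\vee S^3$. For $i>a$, put
$X'_i=E(g_ij_{i-1})$, and let $j_i:X'_i\to E(g_i)=Y_i$ be the map in (a) of
Section 4. The maps $\Omega(g_ij_{i-1})$ are null-homotopic. No wedge is taken
in the construction of $X_a$, so that Proposition \ref{prop:loop} (ii) gives
$$
H_*(\Omega X'_c;\K)\cong T(V(1))\otimes\cdots\otimes T(V(c)).
$$
This algebra has depth $c$ by Lemmas \ref{lem:tensor} and \ref{lem:free}.
Theorem \ref{thm:depth} implies that $\cat X'_c\geq c$.

We claim that $F_{j_i}\to X'_i$ is null-homotopic for every $i$. This holds for
$i=a$, because $j_a$ has a left inverse and its composite with
$F_{j_a}\to X'_a$ is null-homotopic. For $i>a$, consider the diagram
$$
\xymatrix@C30pt@R20pt{
X'_{i-1}\ar[r]^{s}\ar[d]_{j_{i-1}} & X'_i\ar[r]^{\pi}\ar[d]_{j_i}
 & X'_{i-1}\ar[d]^{j_{i-1}}\\
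Y_{i-1}\ar[r]_{s} & Y_i\ar[r]_{\pi} & Y_{i-1} .}
$$
The right square is a homotopy pullback and the horizontal composites are
identity maps. Hence the left square is a homotopy pullback as well, and it
induces an equivalence $F_{j_{i-1}}\simeq F_{j_i}$. Under this equivalence, the
map $F_{j_i}\to X'_i$ is the composite of $F_{j_{i-1}}\to X'_{i-1}$ with $s$.
The claim follows by induction.

Applying Lemma \ref{lem:mapping} to $j_c$, we conclude that
$\cat X\geq\cat X'_c\geq c$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:main}.}
The space $X=Y_c$ is of finite type. Lemmas \ref{lem:e} and \ref{lem:d}
determine its Toomer invariant, the invariant $\sigma$ and the depth. Its
category is $c$ by \eqref{eq:upper} and Lemma \ref{lem:c}.
\hfill\qed

\section{Computational examples}

\noindent
{\it Proof of Proposition \ref{prop:small}.}
Let $\alpha:S^3\vee S^3\to S^3\times S^3$ be the inclusion. Its mapping cone is
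homotopy equivalent to $S^6$, and $g$ corresponds to the inclusion into the
mapping cone. Since $\sigma(S^3\times S^3)\leq\cat(S^3\times S^3)=2$,
Proposition \ref{prop:split} gives $\sigma(M)\leq 2$. The base $S^3\times S^3$
is a retract of $M$, so that $e_\K(M)=\sigma(M)=2$ by Lemma \ref{lem:retract}.

Concatenation of loops provides a right homotopy inverse of $\Omega\alpha$. As
$g\alpha$ is constant, it follows that $\Omega g$ is null-homotopic. The
homology of $\Omega S^6$ is free of rank one in each degree $5j$ with
$j\geq 0$, and it is zero otherwise. Thus Proposition \ref{prop:loop} (ii)
yields
\begin{equation}\label{eq:M}
H_*(\Omega M;\K)\cong T(x)\otimes T(y)\otimes T(v_0,v_1,v_2,\dots),
\end{equation}
where $\deg x=\deg y=2$ and $\deg v_j=5j+2$. This algebra has depth $3$. By
Theorem \ref{thm:depth} and Proposition \ref{prop:loop} (i), we have
$\cat M=3$.

Lemma \ref{lem:ganea} shows that $\widetilde{H}_*(F_g;\Z)$ is $\Z^2$ in each
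degree $5j+3$ with $j\geq 0$, and zero otherwise. By (b) of Section 4,
$$
H_n(M;\Z)\cong H_n(S^3\times S^3;\Z)\oplus H_{n-3}(F_g;\Z).
$$
This is the formula in the statement.
\hfill\qed

\begin{ex}
We compute the Milnor--Moore spectral sequence of $M$, which converges to
$H_*(M;\K)$. By \eqref{eq:M}, its $E^2$-term is
$$
\Tor^{H_*(\Omega M;\K)}(\K,\K)\cong
\wedge(\bar x,\bar y)\otimes\K\{1,\bar v_0,\bar v_1,\dots\}
$$
as a bigraded vector space. The elements $\bar x$, $\bar y$ and $\bar v_j$ lie
in column $1$, in total degrees $3$, $3$ and $5j+3$, respectively. This gives
the table in the Introduction.

Column $3$ has the basis $\bar x\bar y\bar v_j$ with $j\geq 0$, in total degrees
$5j+9$. These elements are not boundaries, since the $E^2$-term vanishes in
total degrees $5j+10$. They do not survive either, because
$H_{5j+9}(M;\K)=0$. The only possible target of a differential is
$\bar v_{j+1}$. It turns out that
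$$
d^2(\bar x\bar y\bar v_j)=\lambda_j\bar v_{j+1}\qquad\text{with }\lambda_j\neq 0
$$
for all $j\geq 0$. The remaining elements account exactly for the homology in
Proposition \ref{prop:small}. Each cancellation uses a new generator
$v_{j+1}$, which in turn creates a new class in column $3$; this is why the
example has to be infinite.
\end{ex}

\begin{ex}
The product $M^m$ of $m$ copies of $M$ has torsion-free homology, and its Betti
numbers grow at most polynomially. Lemma \ref{lem:tensor} gives
$\depth H_*(\Omega M^m;\K)=3m$. Hence $\cat M^m=3m$, by Theorem \ref{thm:depth}
and the product inequality for the category. A product of maps which are
surjective on $H_*(\ ;\K)$ has the same property, and $(S^3)^{2m}$ is a retract
of $M^m$. Therefore $e_\K(M^m)=2m$. Thus the depth exceeds the Toomer invariant
by an arbitrarily large amount even among spaces with polynomially growing
Betti numbers.
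\end{ex}

\section{Appendix}

The lemma below is proved by the partition of unity argument which gives the
product inequality for the category; see \cite{CLOT}. More general statements
of this kind are due to Oprea and Strom \cite{OS}.

\begin{lem}\label{lem:cover}
Let $\pi:E\to Y$ and $s:Y\to E$ be maps between connected CW complexes. Suppose
that $E$ is the union of two open sets $O_0$ and $O_1$ whose inclusions are
freely homotopic to the restrictions of $s\pi$. Then $\cat E\leq\cat Y+1$.
\end{lem}

\begin{proof}
Let $U_0,\dots,U_m$ be an open cover of $Y$ by sets which are contractible in
$Y$. The inclusion of $\pi^{-1}(U_i)\cap O_j$ into $E$ is homotopic to the
restriction of $s\pi$, which factors through the inclusion $U_i\to Y$. Hence it
is null-homotopic.

Choose partitions of unity $\{\varphi_i\}$ and $\{\psi_j\}$ on $E$ subordinate
to the covers $\{\pi^{-1}(U_i)\}$ and $\{O_j\}$. Let $W_{ij}$ be the open set of
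points at which $\varphi_i\psi_j$ is positive and strictly larger than
$\varphi_{i'}\psi_{j'}$ for all $(i',j')\neq(i,j)$ with $i'+j'=i+j$. Then
$W_{ij}\subset\pi^{-1}(U_i)\cap O_j$, and the sets $W_{ij}$ with a fixed value
of $i+j$ are pairwise disjoint. Since $E$ is connected, each of the $m+2$ open
sets
$$
W_k=\bigcup_{i+j=k}W_{ij},\qquad 0\leq k\leq m+1,
$$
is contractible in $E$.

It remains to see that these sets cover $E$. Given $z\in E$, let $i$ be the
largest index for which $\varphi_i(z)$ is maximal, and let $j$ be the largest
index for which $\psi_j(z)$ is maximal. If $(i',j')\neq(i,j)$ and $i'+j'=i+j$,
then $i'>i$ or $j'>j$. In either case
$\varphi_{i'}(z)\psi_{j'}(z)<\varphi_i(z)\psi_j(z)$, and hence $z\in W_{ij}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
L. Bisiaux, Depth and Toomer's invariant, Topology Appl. {\bf 97} (1999),
207--215.

\bibitem{BS}
R. Bott and H. Samelson, On the Pontryagin product in spaces of paths,
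Comment. Math. Helv. {\bf 27} (1953), 320--337.

\bibitem{CLOT}
O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, Lusternik--Schnirelmann
Category, Mathematical Surveys and Monographs {\bf 103}, American Mathematical
Society, 2003.

\bibitem{FHJLT}
Y. F\'elix, S. Halperin, C. Jacobsson, C. L\"ofwall and J.-C. Thomas, The
radical of the homotopy Lie algebra, Amer. J. Math. {\bf 110} (1988), 301--322.

\bibitem{FHLT}
Y. F\'elix, S. Halperin, J.-M. Lemaire and J.-C. Thomas, Mod $p$ loop space
homology, Invent. Math. {\bf 95} (1989), 247--262.

\bibitem{FHT83}
Y. F\'elix, S. Halperin and J.-C. Thomas, L.S. cat\'egorie et suite spectrale
de Milnor--Moore (une nuit dans le train), Bull. Soc. Math. France {\bf 111}
(1983), 89--96.

\bibitem{FHT88}
Y. F\'elix, S. Halperin and J.-C. Thomas, Gorenstein spaces, Adv. Math.
{\bf 71} (1988), 92--112.

\bibitem{FHT}
Y. F\'elix, S. Halperin and J.-C. Thomas, Rational Homotopy Theory, Graduate
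Texts in Mathematics {\bf 205}, Springer-Verlag, 2001.

\bibitem{FL}
Y. F\'elix and J.-M. Lemaire, On the mapping theorem for
Lusternik--Schnirelmann category, Topology {\bf 24} (1985), 41--43.

\bibitem{G}
T. Ganea, A generalization of the homology and homotopy suspension, Comment.
Math. Helv. {\bf 39} (1965), 295--322.

\bibitem{L}
J.-M. Lemaire, Alg\`ebres connexes et homologie des espaces de lacets, Lecture
Notes in Mathematics {\bf 422}, Springer-Verlag, 1974.

\bibitem{LS}
J.-M. Lemaire and F. Sigrist, Sur les invariants d'homotopie rationnelle
li\'es \`a la L.S. cat\'egorie, Comment. Math. Helv. {\bf 56} (1981), 103--122.

\bibitem{M}
M. Mather, Pull-backs in homotopy theory, Canad. J. Math. {\bf 28} (1976),
225--263.

\bibitem{OS}
J. Oprea and J. Strom, Mixing categories, Proc. Amer. Math. Soc. {\bf 139}
(2011), 3383--3392.

\bibitem{T}
G. H. Toomer, Lusternik--Schnirelmann category and the Moore spectral
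sequence, Math. Z. {\bf 138} (1974), 123--143.

\bibitem{V}
L. Vandembroucq, Suspension of Ganea fibrations and a Hopf invariant, Topology
Appl. {\bf 105} (2000), 187--200.

\end{thebibliography}

\end{document}
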